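\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times,enumerate}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\DG}{\mathrm{DG}}
\newcommand{\rest}{{\restriction}}
\newcommand{\MM}{\mathfrak{M}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fld}{fld}

\begin{document}

\title{On reducing heights in the similarity game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of V\"a\"an\"anen and
Veli\v{c}kovi\'c which reduces their similarity game with ordinal heights to
Shelah's game with finite heights. The proof uses neither the Komj\'ath--Shelah
partition theorem nor elementary submodels, and it gives a better bound. As a
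consequence, the logics $\mathscr L^1_{\kappa,\alpha}$, for
$\omega\le\alpha<\kappa$, coincide whenever $\kappa$ is a strong limit cardinal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lindstr\"om \cite{Li} showed that first order logic is determined by two of its
model theoretic properties. More than forty years later Shelah \cite{Sh} found an
infinitary logic with a characterization of the same kind. His logic
$\mathbb L^1_\kappa$, where $\kappa=\beth_\kappa$, is derived from an
Ehrenfeucht--Fra\"iss\'e game in which the second player may put off her answers.
She gives each element a natural number, its \emph{height}, which says how many
rounds she may wait before matching it. The first player, for his part, has to count
down an ordinal clock. Logics related to $\mathbb L^1_\kappa$ are studied in
\cite{DV} and \cite{KVV}.

V\"a\"an\"anen and Veli\v{c}kovi\'c \cite{VV} allowed the heights to be ordinals
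below a given $\alpha$. This leads to games $\DG^\beta_{\theta,\alpha}$, with clock
$\beta$ and moves of size at most $\theta$, and to logics
$\mathscr L^1_{\kappa,\alpha}$. Shelah's game and logic are the case
$\alpha=\omega$. Their Main Theorem \cite[Theorem~3.14]{VV} says that ordinal
heights can be traded for finite ones: if $\alpha<(2^\theta)^+$ and $\beta$ is a
limit ordinal, then a win for the second player in
$\DG^{\Gamma(\beta)}_{2^\theta,\alpha}$ gives her a win in
$\DG^\beta_{\theta,\omega}$. Here $\Gamma$ is an explicit increasing sequence of
cardinals. Their proof, the only one we know of, builds a tree of elementary
submodels and thins it out in every round by a partition theorem of Komj\'ath and
Shelah \cite{KS}.

In this paper we prove the theorem directly. The first player guesses when each
element will be matched, and follows up all his guesses at the same time. His clock
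is the rank function of a single well-founded tree. No homogeneous subtree has to be
found, and there is no recursion along the clock. The resulting statement is also
stronger: if $\lambda^{2^\theta}=\lambda$ and $\alpha<\lambda^+$, then the
\emph{same} clock $\lambda^+$ can be used in both games.

Several of the ideas have earlier sources. Replacing an ordinal height by the number
of rounds it takes to reach $0$ is the idea behind \cite[Proposition~3.10]{VV},
which treats the game without a clock. Keeping an ordinal for every possible guess,
and obtaining a descending sequence from the correct guess, is the pattern of the
last part of the proof of \cite[Theorem~1]{KS}. Bounding a rank by counting is
familiar from proofs of the undefinability of well-order, see \cite{LE}, \cite{Sh}
and \cite[Lemma~6.4]{VV}. Our contribution is to apply these ideas directly to a
strategy of the first player. None of the results just mentioned is used below.

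Section~\ref{sec:prelim} contains the two standard facts that we need. In
Section~\ref{sec:game} we recall the game, prove the reduction, and deduce the Main
Theorem of \cite{VV} in its original form. In Section~\ref{sec:logics} we draw the
conclusion for the logics, and Section~\ref{sec:problems} lists some questions.

\section{Preliminaries}\label{sec:prelim}

We use the axiom of choice freely. By the Gale--Stewart theorem \cite{GS}, in a two
player game of perfect information without draws, all of whose runs are finite, one
of the players has a winning strategy. We then say that this player \emph{wins the
game}.

A \emph{tree} is a set of finite sequences closed under initial segments. An
\emph{infinite branch} of a tree is an $\omega$-sequence all of whose finite initial
segments belong to the tree.

\begin{lemma}\label{lem:rank}
Let $\lambda$ be an infinite cardinal and $T$ a tree of cardinality at most
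$\lambda$ with no infinite branch. Then there is $\rho:T\to\lambda^+$ such that
$\rho(v)<\rho(u)$ whenever $v$ properly extends $u$.
\end{lemma}

\begin{proof}
By well-founded recursion, let $\rho(u)$ be the supremum of $\rho(v)+1$ over the
proper extensions $v\in T$ of $u$. Since $\lambda^+$ is regular, induction gives
$\rho(u)<\lambda^+$.
\end{proof}

\section{The similarity game}\label{sec:game}

Fix two structures $\MM_0$ and $\MM_1$ in a common vocabulary, with disjoint
universes $M_0$ and $M_1$, and put $M=M_0\cup M_1$. Throughout, $\theta$ is an
infinite cardinal and $\alpha$ is a nonzero ordinal.\footnote{This is tacit in
\cite{VV}. For finite $\theta$ the bound on the size of positions makes the game
degenerate, and for $\alpha=0$ there are no heights to assign.} For a partial
isomorphism\footnote{We use only that partial isomorphisms are injective and closed
under restriction. If their domains are required to be substructures, in a
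vocabulary of size at most $\theta$, then each restriction taken below should be
replaced by the isomorphism it generates.} $g$ from $\MM_0$ to $\MM_1$ we write
$\fld(g)=\dom(g)\cup\ran(g)$. The next two definitions are those of
\cite[Section~3]{VV}, except that we write a pair of subsets of $M_0$ and $M_1$ as
one subset of $M$.

\begin{definition}
A $(\theta,\alpha)$-\emph{\bf position} is a tuple $(\gamma,A,g,h)$ such that:
\begin{enumerate}
\item $\gamma$ is an ordinal, called the \emph{rank}, and $A\in[M]^{\le\theta}$;
\item $g$ is a partial isomorphism from $\MM_0$ to $\MM_1$ with
$\fld(g)\subseteq A$;
\item $h:A\to\alpha$ and $h^{-1}(0)\subseteq\fld(g)$. We call $h(a)$ the
\emph{height} of $a$.
\end{enumerate}
A position $(\gamma',A',g',h')$ \emph{\bf extends} $(\gamma,A,g,h)$ if
$\gamma'<\gamma$, $A'\supseteq A$, $g'\supseteq g$, and for every $a\in A$ either
$h'(a)<h(a)$ or $h'(a)=h(a)=0$.
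\end{definition}

\begin{definition}
The game $\DG^\beta_{\theta,\alpha}(\MM_0,\MM_1)$ begins in the position
$(\beta,\emptyset,\emptyset,\emptyset)$. In each round, the current position being
$p$:
\begin{itemize}
\item Adam names an ordinal $\gamma$ below the rank of $p$ and a set
$B\in[M]^{\le\theta}$;
\item Eve answers with a $(\theta,\alpha)$-position $(\gamma,A,g,h)$ which extends
$p$ and has $B\subseteq A$. This becomes the current position.
\end{itemize}
A player with no legal move loses. We call $\beta$ the \emph{clock} of the game.
\end{definition}

Thus every element that Adam asks about becomes a debt for Eve, which she must pay
when its height reaches $0$. A finite height announces a round by which the debt
will be paid. An infinite height does not, and this is the difficulty that has to be
overcome.

All runs are finite, so the game is determined. The clock restricts only Adam's
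first move. Hence, if Eve wins with clock $\beta$ then she wins with every smaller
clock, and if $\beta$ is a limit ordinal then the converse holds as well. Also, a
winning strategy for Eve remains winning when $\alpha$ is increased.

\subsection{The Main Theorem}

We first prove the reduction in its stronger form.

\begin{theorem}\label{thm:main}
Let $\theta$ and $\lambda$ be infinite cardinals with $\lambda^{2^\theta}=\lambda$,
and let $\alpha<\lambda^+$. If Eve wins
$\DG^{\lambda^+}_{2^\theta,\alpha}(\MM_0,\MM_1)$, then she wins
$\DG^{\lambda^+}_{\theta,\omega}(\MM_0,\MM_1)$.
\end{theorem}

\begin{proof}
As in \cite{VV}, we call the first game \emph{big} and the second \emph{small}. By
determinacy, it is enough to turn a winning strategy $\sigma$ for Adam in the small
game into a winning strategy for him in the big game. For each
$B\in[M]^{\le\theta}$ fix a function $b:\theta\to M$ whose range contains $B$, and
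write the moves of $\sigma$ in the form $(\beta,b)$. Rounds are numbered from $0$.

A \emph{schedule} is a finite sequence $t=(f_0,\ldots,f_{n-1})$ of functions from
$\theta$ to $\omega$. There are $2^\theta$ schedules. We think of $f_k(i)$ as a
guess at the round by which the $i$-th element requested by $\sigma$ in round $k$
will have height $0$ in the big game. Adam will play one copy of the small game for
each schedule that has been met so far. In Steps 1 and 2 we consider the big game
with the ranks and Adam's ordinals deleted. They are put back in Step 3.

\medskip
\noindent{\bf Step 1: Adam's sets.}
At the start of round $n$ Adam has a set $S_n$ of schedules of length $n$ and, for
each $t\in S_n$, a run $R_t$ of $n$ rounds of the small game in which he follows
$\sigma$. Since $\sigma$ is winning, it provides a next move after $R_t$, which we
call $(\beta_t,b_t)$. Initially $S_0=\{\emptyset\}$ and $R_\emptyset$ is the empty
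run.

In round $n$ of the big game Adam plays $\bigcup_{t\in S_n}\ran(b_t)$, a set of size
at most $2^\theta$. Let $(A_n,g_n,h_n)$ be Eve's answer. For
$t=(f_0,\ldots,f_n)$ with $t\rest n\in S_n$, the elements that are now \emph{due}
form the set
\[
D_t=\{\,b_{t\rest k}(i): k\le n,\ i<\theta,\ f_k(i)\le n\,\}\subseteq A_n .
\]
Let $S_{n+1}$ consist of those $t$ for which $h_n$ is $0$ on $D_t$. For such $t$ we
obtain $R_t$ by adding to $R_{t\rest n}$ the next move of $\sigma$ and the answer
$(\beta_{t\rest n},A,g,h)$, where
\begin{align*}
g&=\{(x,y)\in g_n: x\in D_t\text{ or }y\in D_t\},\\
A&=\fld(g)\cup\textstyle\bigcup_{k\le n}\ran(b_{t\rest k}),\\
h(a)&=\begin{cases}
0,&\text{if }a\in\fld(g),\\
\min\{f_k(i): k\le n,\ b_{t\rest k}(i)=a\}-n,&\text{otherwise.}
\end{cases}
\end{align*}

Let us check that this answer is legal. The sets $g$ and $A$ have size at most
$\theta$, and $A$ contains the set requested by $\sigma$. Since $h_n$ is $0$ on
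$D_t$, we have $D_t\subseteq\fld(g_n)$, and so $D_t\subseteq\fld(g)$. Hence, in the
second case of its definition, $h(a)$ is a positive integer. So we have a
$(\theta,\omega)$-position, and for $n=0$ there is nothing more to check. If $n>0$,
then $D_{t\rest n}\subseteq D_t$ and $g_{n-1}\subseteq g_n$, so $g$ and $A$ contain
their counterparts in the last position of $R_{t\rest n}$. An element that had
height $0$ there lies in $\fld(g)$ and keeps height $0$. An element that had
positive height either enters $\fld(g)$ or gets a smaller positive height, because
$n$ has gone up and the minimum has not. Thus $R_t$ is a run following $\sigma$. In
particular,
\begin{equation}\label{eq:descent}
\beta_t<\beta_{t\rest n}\quad\text{for all }t\in S_{n+1}.
\end{equation}

\medskip
\noindent{\bf Step 2: The tree of records.}
Given a run of the big game in which Adam plays as in Step 1, the \emph{record} of
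round $n$ is the function $r_n$ defined by
\[
r_n(t)=(\beta_t,\ h_n\circ b_t),\quad\text{for }t\in S_0\cup\ldots\cup S_n .
\]
Let $T$ be the tree of all sequences $(r_0,\ldots,r_{n-1})$, $n<\omega$, arising
from such runs with $n$ completed rounds.

A record mentions no elements of $M$, so there are few records. Indeed,
$\beta_\emptyset<\lambda^+$ is the same in all runs, and
$\beta_t\le\beta_\emptyset$ by \eqref{eq:descent}. So a record is a partial function
from the set of schedules to $(\beta_\emptyset+1)\times{}^\theta\alpha$, a set of
size at most $\lambda^\theta=\lambda$. It follows that
$|T|\le\lambda^{2^\theta}=\lambda$.

\begin{claim}
$T$ has no infinite branch.
\end{claim}

\begin{proof}
Suppose $(r_n)_{n<\omega}$ is a branch. Let $S_n$ be the set of schedules of length
$n$ in $\dom(r_n)$, and write $r_n(t)=(\beta_t,H^t_n)$. Different finite parts of
the branch may come from different runs. However, each instance of the following two
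statements involves only finitely many records, and can therefore be checked in a
single run.
\begin{enumerate}[(a)]
\item If $t\in S_k$, $i<\theta$ and $n\ge k$, then either
$H^t_{n+1}(i)<H^t_n(i)$ or both values are $0$.
\item Let $t=(f_0,\ldots,f_n)$ with $t\rest n\in S_n$. If $H^{t\rest k}_n(i)=0$
whenever $k\le n$ and $f_k(i)\le n$, then $t\in S_{n+1}$ and
$\beta_t<\beta_{t\rest n}$.
\end{enumerate}
Here (a) is the rule for heights, and (b) is the definition of $S_{n+1}$ together
with \eqref{eq:descent}.

We now pick the correct guesses $t_n=(f_0,\ldots,f_{n-1})\in S_n$ by recursion,
starting from $t_0=\emptyset$. Given $t_n$, let
\[
f_n(i)=\min\{m\ge n: H^{t_n}_m(i)=0\},\quad\text{for }i<\theta .
\]
This is defined by (a). If $k\le n$ and $f_k(i)\le n$, then $H^{t_k}_n(i)=0$, again
by (a). So (b) gives $t_{n+1}\in S_{n+1}$ and $\beta_{t_{n+1}}<\beta_{t_n}$. We have
found an infinite descending sequence of ordinals, a contradiction.
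\end{proof}

\noindent{\bf Step 3: Adam's ordinals.}
Let $\rho:T\to\lambda^+$ be given by Lemma~\ref{lem:rank}. In round $n$ of the big
game Adam plays the set from Step 1 together with the ordinal
$\rho(r_0,\ldots,r_{n-1})$, computed from the records of the preceding rounds. These
ordinals are below $\lambda^+$ and strictly decreasing, so Adam is never left
without a move. As every run is finite, Eve eventually is. Hence Adam wins the big
game.
\end{proof}

The original statement follows by comparing the bounds. Given $\theta$ and $\alpha$,
the cardinals $\Gamma(\xi)$ of \cite{VV} are defined by
\[
\Gamma(0)=2,\qquad
\Gamma(\xi+1)=\bigl(\Gamma(\xi)^{|\alpha|^\theta}\bigr)^{++},\qquad
\Gamma(\nu)=\sup_{\xi<\nu}\Gamma(\xi)\ \text{ for limit }\nu .
\]
This sequence is strictly increasing, so $\xi\le\Gamma(\xi)$ for all $\xi$.

\begin{corollary}[{\cite[Theorem~3.14]{VV}}]\label{cor:VV}
Let $\alpha<(2^\theta)^+$ and let $\beta$ be a limit ordinal. If Eve wins
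$\DG^{\Gamma(\beta)}_{2^\theta,\alpha}(\MM_0,\MM_1)$, then she wins
$\DG^\beta_{\theta,\omega}(\MM_0,\MM_1)$.
\end{corollary}

\begin{proof}
Suppose $\alpha\ge2$, so that $|\alpha|^\theta=2^\theta$. Given $\xi<\beta$, let
$\lambda=\Gamma(\xi)^{2^\theta}$. Then $\lambda^{2^\theta}=\lambda$,
$\alpha<\lambda^+$, and
\[
\xi<\lambda^+<\Gamma(\xi+1)\le\Gamma(\beta).
\]
So Eve wins $\DG^{\lambda^+}_{2^\theta,\alpha}(\MM_0,\MM_1)$, and by
Theorem~\ref{thm:main} she wins $\DG^\xi_{\theta,\omega}(\MM_0,\MM_1)$. This holds
for every $\xi$ below the limit ordinal $\beta$, so she wins with clock $\beta$.

If $\alpha=1$, all heights are $0$ and there is nothing to reduce. Eve passes Adam's
moves to the big game, which she can do as $\beta\le\Gamma(\beta)$. She answers with
those pairs of her partial isomorphism that meet the sets he has played so far,
giving all their members height $0$.
\end{proof}

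Note that for $\alpha<(2^\theta)^+$ Theorem~\ref{thm:main} allows the single clock
$(2^{2^\theta})^+$ to replace $\Gamma(\beta)$ for all $\beta\le(2^{2^\theta})^+$.

\section{The associated logics}\label{sec:logics}

We say that a class of structures is $(\beta,\theta,\alpha)$-\emph{closed} if it
contains $\MM_1$ whenever it contains $\MM_0$ and Eve wins
$\DG^\beta_{\theta,\alpha}(\MM_0,\MM_1)$. The definition of the logics in
\cite[Section~5]{VV} can then be put as follows.

\begin{definition}
Let $\kappa$ be an uncountable cardinal. A \emph{sentence} of
$\mathscr L^1_{\kappa,\alpha}$ is a $(\beta,\theta,\alpha)$-closed class of
structures in a fixed vocabulary of size at most $\theta$, for some
$\beta,\theta<\kappa$. A structure \emph{satisfies} the sentence if its reduct to
that vocabulary belongs to the class.
\end{definition}

Shelah's $\mathbb L^1_\kappa$ is $\mathscr L^1_{\kappa,\omega}$. The next result was
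proved in \cite[Theorem~5.10]{VV} for $\kappa=\beth_\kappa$. With the new bound it
applies also to cardinals such as $\beth_\omega$.

\begin{theorem}\label{thm:logics}
If $\kappa$ is a strong limit cardinal and $\omega\le\alpha<\kappa$, then
$\mathscr L^1_{\kappa,\alpha}$ and $\mathscr L^1_{\kappa,\omega}$ have the same
sentences.
\end{theorem}

\begin{proof}
Let $\beta,\theta<\kappa$. Since increasing the bound on the heights only helps Eve,
every $(\beta,\theta,\alpha)$-closed class is $(\beta,\theta,\omega)$-closed. For
the other direction, let $\lambda=(|\alpha|+|\beta|)^{2^\theta}$. Then
$\lambda^{2^\theta}=\lambda$ and $\alpha,\beta<\lambda^+$. By
Theorem~\ref{thm:main}, every $(\beta,\theta,\omega)$-closed class is
$(\lambda^+,2^\theta,\alpha)$-closed. As $\kappa$ is a strong limit cardinal, both
$2^\theta$ and $\lambda^+$ are below $\kappa$.
\end{proof}

\section{Open problems}\label{sec:problems}

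\begin{enumerate}
\item In Theorem~\ref{thm:main} the moves of the big game have size $2^\theta$
because there are that many schedules. Do moves of size $\theta$ suffice?
\item The assumption $\lambda^{2^\theta}=\lambda$ is used only to count the records.
Can it be weakened to $\lambda^\theta=\lambda$?
\item It is asked in \cite{VV} whether the logics $\mathscr L^1_{\kappa,\alpha}$
form a proper hierarchy as $\alpha$ varies. By Theorem~\ref{thm:logics} they do not,
for $\omega\le\alpha<\kappa$, when $\kappa$ is a strong limit cardinal. What happens
at other cardinals?
\end{enumerate}

\end{document}
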